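\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title[Failure of dyadic differentiation for Cantor measures]{Integer Dilates and the Failure of Dyadic Differentiation for Cantor Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25; Secondary 28A15, 28A80, 11A63}
\keywords{Cantor measure, lacunary maximal function, differentiation of integrals, missing digits, product sets}

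\begin{document}

\begin{abstract}
Let $\mu$ be the Cantor--Lebesgue measure. For every $1\le p<\log48/\log32$ we construct a nonnegative $f\in L^p(\RR)$ such that
\[
 \limsup_{n\to\infty}\int f(x-2^{-n}y)\,d\mu(y)=\infty
 \qquad\text{for almost every }x.
\]
Thus the dyadic maximal operator of $\mu$ is unbounded on $L^p$ for some $p>1$. We prove the analogous statement for every missing-digit measure and every ratio that is multiplicatively independent of the base. For thin Cantor sets the divergence already occurs in $L^2$. This shows that the recent differentiation theorem of Brokering Pinilla, Iosevich and Krause does not extend from self-similar scales to other geometric progressions.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\ge3$ and a set of digits $D\subset\{0,\dots,b-1\}$ with $2\le|D|<b$. Put
\[
 C=\Big\{\sum_{k=1}^\infty z_kb^{-k}:z_k\in D\Big\},
 \qquad
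 \gamma=\dim_HC=\frac{\log|D|}{\log b},
\]
and let $\mu$ be the probability measure on $C$ under which the digits are independent and uniform in $D$. The choice $b=3$, $D=\{0,2\}$ gives the middle-third set and the Cantor--Lebesgue measure. For $t>0$, consider the averages
\[
 A_tf(x)=\int f(x-ty)\,d\mu(y).
\]
We say that $\mu$ \emph{differentiates $L^p$ along} a sequence $t_n\to0$ if $A_{t_n}f\to f$ almost everywhere for every $f\in L^p(\RR)$. Our subject is the case $t_n=\lambda^{-n}$, and above all the dyadic case $\lambda=2$.

For a compactly supported measure whose Fourier transform decays like a power, the dyadic maximal operator is bounded on $L^p$ for every $p>1$. This is a theorem of Duoandikoetxea and Rubio de Francia \cite{DR}; see \cite{CHW} for recent counterexamples at $p=1$. Seeger and Wright \cite{SW} ask what can be said when the decay hypothesis is relaxed. Cantor measures are a basic test case, since their Fourier transforms do not tend to zero. The differentiation problem for the middle-third measure goes back to Aversa and Preiss; its history is described in \cite{LP,Laba}. For the full family of dilations, \L aba and Pramanik \cite{LP} proved differentiation theorems for random Cantor measures, and \L aba \cite{Laba} obtained Sobolev bounds for certain self-similar ones.

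The closest earlier result is due to Brokering Pinilla, Iosevich and Krause \cite{BIK}. They settled the lacunary problem in $L^2$ at the scales of the Cantor construction: if $0\in D$, then
\begin{equation}\label{eq:BIK}
 \lim_{n\to\infty}A_{b^{-n}}f=f\quad\text{almost everywhere, for every }f\in L^2_{\rm loc}(\RR).
\end{equation}
This leaves two questions at the usual dyadic scales. Is the dyadic maximal operator of the Cantor--Lebesgue measure bounded on $L^p$ for all $p>1$? Does \eqref{eq:BIK} remain true with $2^{-n}$ in place of $b^{-n}$? The dyadic scales might seem to be the more favourable ones. For the Cantor--Lebesgue measure, $\widehat\mu(3^n)$ is a nonzero constant, whereas $\widehat\mu(2^n)$ is small on average by the work of Cassels \cite{Cassels} and Schmidt \cite{Schmidt}.

We answer both questions in the negative. We begin with the middle-third set.

\begin{theorem}\label{thm:third}
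Let $\mu$ be the Cantor--Lebesgue measure and let $1\le p<\log48/\log32$. There is a nonnegative Borel function $f\in L^p(\RR)$ such that
\[
 \limsup_{n\to\infty}A_{2^{-n}}f(x)=\infty\qquad\text{for almost every }x\in\RR.
\]
\end{theorem}

Here
\[
 \frac{\log48}{\log32}\approx1.11699.
\]
In this range the operator $f\mapsto\sup_n|A_{2^{-n}}f|$ is not even of weak type $(p,p)$. The next theorem treats all digit sets and all ratios that are independent of the base.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(a)] There is $p_0=p_0(b,D)>1$ with the following property. If $1\le p<p_0$, and $\lambda>1$ satisfies $\log\lambda/\log b\notin\QQ$, then some nonnegative Borel function $f\in L^p(\RR)$ has
\begin{equation}\label{eq:div}
 \limsup_{n\to\infty}A_{\lambda^{-n}}f(x)=\infty\qquad\text{for almost every }x\in\RR.
\end{equation}
\item[(b)] If $\gamma\le1/2$, and $D$ contains $0$ and a digit coprime to $b$, then one may take
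\[
 p_0=\frac1{\gamma(2-\gamma)}.
\]
\end{enumerate}
\end{theorem}

The exponent in (b) tends to infinity as $\gamma\to0$. It exceeds $2$ when
\[
 \gamma<1-\frac1{\sqrt2}\approx0.29289,
\]
for instance when $D=\{0,1\}$ and $b\ge11$. For such sets we obtain a complete classification in $L^2$.

\begin{corollary}\label{cor:L2}
Suppose that $\gamma<1-1/\sqrt2$, and that $D$ contains $0$ and a digit coprime to $b$. Let $\lambda>1$. Then $\mu$ differentiates $L^2$ along $\lambda^{-n}$ if and only if $\log\lambda/\log b\in\QQ$.
\end{corollary}

We do not claim that these exponents are sharp. In particular, we do not decide whether the Cantor--Lebesgue measure differentiates $L^p$ for large $p$, either along $2^{-n}$ or along all dilations.

Let us explain the mechanism. Write $\TT=\RR/\ZZ$, and write $\|x\|$ for the distance from $x$ to $\ZZ$. When all dilations are allowed, one can move a copy of $C$ onto a given short interval by varying the dilation continuously. A geometric progression offers no such freedom at any single scale. However, if $f$ has a suitably chosen period, then finitely many widely separated scales $\lambda^{-n}$ can be made to act on $f$ like any prescribed \emph{integer} dilates of $\mu$ on $\TT$. For a finite set $U$ of positive integers and $\delta>0$, we therefore define
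\[
 \cM_{U,\delta}(x)=\max_{u\in U}\ \mu\{y:\|x-uy\|\le2\delta\}\qquad(x\in\TT)
\]
and
\[
 W_p=\sup_{U,\,\delta,\,\kappa>0}\ \frac{\kappa^p\,\big|\{x\in\TT:\cM_{U,\delta}(x)\ge\kappa\}\big|}{\delta}.
\]
We show that \eqref{eq:div} occurs in $L^p$ as soon as $W_p=\infty$. It then remains to find many integers $u$ for which the sets $uC$ modulo $1$ are almost disjoint at scale $\delta$. For Theorems~\ref{thm:third} and~\ref{thm:general}(b), this is done by bounding from below a product set modulo a power of $b$.

Three of the tools come from earlier work. The choice of period resembles the construction of resonant dilations by Nazarov, Peres and Shmerkin \cite{NPS}. The use of random translations to obtain divergence is the device behind Stein's maximal principle \cite{Stein}. The pairing of digits in Lemma~\ref{lem:pair} adapts an argument of Lagarias \cite{Lagarias} for multiplicative translates of the $3$-adic Cantor set.

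Throughout, implicit constants depend only on $b$ and $D$.

\section{Transference to integer dilates}

In this section $\lambda>1$ and $\log\lambda/\log b\notin\QQ$.

\begin{lemma}[Alignment of scales]\label{lem:align}
Let $U$ be a finite set of positive integers, let $\delta>0$ and let $k\ge1$. There are $\omega>0$ and integers $n_u\ge k$, $N_u\ge0$ such that
\[
 \big|\omega\lambda^{-n_u}-ub^{N_u}\big|<\delta\qquad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
By Kronecker's theorem, the numbers $b^N\lambda^{-m}$ with integers $N,m\ge0$ are dense in $(0,\infty)$. So, for each $u$, the open set
\[
 G_u=\bigcup_{N,m\ge0}\{\omega>0:|\omega\lambda^m-ub^N|<\delta\}
\]
is dense. Choose $\omega_0\in\bigcap_{u\in U}G_u$, with corresponding exponents $N_u$ and $m_u$. Put $n=k+\max_um_u$, and take $\omega=\omega_0\lambda^n$ and $n_u=n-m_u$.
\end{proof}

\begin{lemma}[Divergence criterion]\label{lem:criterion}
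Let $1\le p<\infty$. If $W_p=\infty$, then \eqref{eq:div} holds for some nonnegative Borel function $f\in L^p(\RR)$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. Choose $U,\delta,\kappa$ such that $\alpha=|\{\cM_{U,\delta}\ge\kappa\}|$ satisfies
\[
 \kappa^p\alpha/\delta\ge2^kk^p,
\]
and take $\omega,n_u,N_u$ from Lemma~\ref{lem:align}. Let $R=\lceil1/\alpha\rceil\le2/\alpha$, and let $\phi_1,\dots,\phi_R$ be independent and uniform in $\TT$. Define
\[
 f_k(x)=
 \begin{cases}
 k/\kappa,&\text{if }\|\omega x+\phi_r\|\le3\delta\text{ for some }r\le R,\\
 0,&\text{otherwise}.
 \end{cases}
\]
For every $x$,
\begin{equation}\label{eq:norm}
 \mathbb E\big[f_k(x)^p\big]\le(k/\kappa)^p\cdot6\delta R\le12\cdot2^{-k}.
\end{equation}

Let $u\in U$ and $t=\lambda^{-n_u}$. For $y\in[0,1]$ we have $|\omega ty-ub^{N_u}y|\le\delta$. Also, $y$ and $b^{N_u}y$ have the same law modulo $1$ under $\mu$. As $u$ is an integer, it follows for every $r$ that
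\[
 A_tf_k(x)\ge\frac k\kappa\,\mu\{y:\|\omega x+\phi_r-ub^{N_u}y\|\le2\delta\}
 =\frac k\kappa\,\mu\{y:\|\omega x+\phi_r-uy\|\le2\delta\}.
\]
Hence
\[
 \sup_{n\ge k}A_{\lambda^{-n}}f_k(x)\ge\frac k\kappa\,\max_{r\le R}\cM_{U,\delta}(\omega x+\phi_r).
\]
For each fixed $x$, the right side is at least $k$ with probability $1-(1-\alpha)^R\ge1-e^{-1}$.

Make these choices independently for $k=1,2,\dots$, and set
\[
 f(x)=e^{-|x|}\sup_kf_k(x).
\]
By \eqref{eq:norm}, $f\in L^p(\RR)$ almost surely. By the second Borel--Cantelli lemma and Fubini's theorem, it is also almost surely true that almost every $x$ satisfies
\[
 \sup_{n\ge k}A_{\lambda^{-n}}f_k(x)\ge k\qquad\text{for infinitely many }k.
\]
Since $A_tf(x)\ge e^{-|x|-1}A_tf_k(x)$ for $t\le1$, this gives \eqref{eq:div}.
\end{proof}

\begin{remark}
Theorems~\ref{thm:third} and~\ref{thm:general} also hold when $\mu$ is translated by a rational number $a/q$. This covers the Cantor--Lebesgue measure centred at its midpoint, or placed in $[1,2]$. To see it, apply Lemma~\ref{lem:align} with $\delta/(1+|a/q|)$ in place of $\delta$, and define $f_k$ by the condition $\dist(\omega x+\phi_r,q^{-1}\ZZ)\le3\delta$. The extra shift $ub^{N_u}a/q$ is then harmless, and \eqref{eq:norm} loses only a factor $q$.
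\end{remark}

\section{Digit estimates}

We number the digits of an integer from the least significant one, so that $c=\sum_{i\ge0}c_iB^i$ in base $B$. The following observation will be used twice.

\begin{lemma}\label{lem:shift}
Let $B\ge2$, $j\ge1$ and $w,r\in\ZZ$, and let $c=\sum_ic_iB^i$. Expand $B^jwc+r$ in base $B$, with digits in any fixed complete set of residues modulo $B$. For $i\ge j$, the $i$th digit is congruent modulo $B$ to
\[
 wc_{i-j}+o_i,
\]
where $o_i$ depends on $c$ only through $c_0,\dots,c_{i-j-1}$.
\end{lemma}

\begin{proof}
Modulo $B^{i+1}$ the number equals
\[
 \Big(r+B^jw\sum_{k<i-j}c_kB^k\Big)+wc_{i-j}B^i.
\]
Let $o_i$ be the $i$th digit of the bracket. Adding the last term leaves the lower digits unchanged and shifts the $i$th digit by $wc_{i-j}$ modulo $B$.
\end{proof}

\begin{lemma}[Pairing of digits]\label{lem:pair}
Let $E$ be a finite set and let $0<\theta\le1$. Let $S\ge0$, $j\ge1$ and $N\ge S+j$. Fix $c_0,\dots,c_{S-1}$, and let $c_S,\dots,c_{N-1}$ be independent and uniform in $E$. For $S+j\le i<N$, let $\Gamma_i\subset E^2$ be a set that depends only on $c_0,\dots,c_{i-j-1}$ and has at most $\theta|E|^2$ elements. Then
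\[
 \PP\big((c_{i-j},c_i)\in\Gamma_i\text{ for all }S+j\le i<N\big)\le\theta^{(N-S-j)/2}.
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of $i\in[S,N)$ for which $\lfloor(i-S)/j\rfloor$ is odd. Then $|I|\ge(N-S-j)/2$, and the pairs of indices $\{i-j,i\}$ with $i\in I$ are disjoint. Reveal the pairs $(c_{i-j},c_i)$ in increasing order of $i\in I$.

When we reach $i$, every index $k$ with $S\le k<i-j$ has already appeared. Indeed, $k$ belongs to the pair labelled $k$ or to the pair labelled $k+j$, and both labels are less than $i$. Thus $\Gamma_i$ is known, while $(c_{i-j},c_i)$ is still uniform in $E^2$. Each step therefore succeeds with conditional probability at most $\theta$.
\end{proof}

For general digit sets we also need to know that a sum or difference of two long blocks rarely lands in a given translate of the set of blocks.

\begin{lemma}\label{lem:blocks}
For $\ell\ge1$, put $B=b^\ell$ and $E=\{\sum_{i<\ell}z_ib^i:z_i\in D\}\subset\ZZ/B\ZZ$. If $\ell$ is large enough, then for either sign and every $o\in\ZZ/B\ZZ$,
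\begin{equation}\label{eq:blocks}
 \#\{(a,a')\in E^2:a\pm a'+o\in E\}\le\tfrac14|E|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 m(x)=\frac1{|D|}\sum_{z\in D}e^{2\pi izx},
 \qquad
 \sigma(\xi)=\frac1{|E|}\sum_{a\in E}e^{2\pi ia\xi/B}=\prod_{r=1}^\ell m(\xi/b^r).
\]
By Fourier inversion, the left side of \eqref{eq:blocks} divided by $|E|^2$ is at most $\frac{|E|}B\sum_{\xi\bmod B}|\sigma(\xi)|^3$. By Parseval's identity, $\frac{|E|}B\sum_{\xi\bmod B}|\sigma(\xi)|^2=1$. So that quotient is at most
\begin{equation}\label{eq:split}
 \frac18+\Big(\frac{|D|}b\Big)^\ell\#\{\xi\bmod B:|\sigma(\xi)|>1/8\}.
\end{equation}

Let $d>0$ be a difference of two elements of $D$. Then
\[
 |m(x)|\le1-\frac2{|D|}\big(1-|\cos\pi dx|\big).
\]
Hence, if $|\sigma(\xi)|>1/8$, at most $R$ indices $r\le\ell$ satisfy $\|d\xi/b^r\|\ge1/(2b)$, where $R$ depends only on $b$ and $D$. Given $d\xi$ modulo $b^{r-1}$, the $b$ candidates for $d\xi/b^r$ modulo $1$ are spaced $1/b$ apart. At most one of them has norm less than $1/(2b)$. So there are at most $(1+b\ell)^R$ possibilities for $d\xi$ modulo $B$, and at most $d(1+b\ell)^R$ for $\xi$. The second term of \eqref{eq:split} therefore tends to zero as $\ell\to\infty$.
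\end{proof}

\section{Product set estimates}

In this section $D$ contains $0$ and a digit $d_0$ coprime to $b$. For integers $L,T\ge1$, put $Q=b^L$ and $H=b^T$, and define
\[
 U=\{1\le u\le H:u\equiv1\bmod b\},
 \qquad
 \cA=\Big\{\sum_{i<L}c_ib^i:c_i\in D,\ c_0=d_0\Big\}.
\]
Thus $|U|\asymp H$ and $|\cA|\asymp Q^\gamma$, and the elements of both sets are coprime to $b$. Let
\[
 \cP=\{uc\bmod Q:u\in U,\ c\in\cA\}.
\]

\begin{lemma}\label{lem:WP}
For every $p\ge1$ we have $W_p\ge(QH)^{-p\gamma}|\cP|$.
\end{lemma}

\begin{proof}
Take $\delta=1/Q$ and $\kappa=(QH)^{-\gamma}=|D|^{-L-T}$, and let $c\in\cA$. With $\mu$-probability $\kappa$, the first $L$ digits of $y$ spell $c/Q$ and the next $T$ digits are zero. In that event $0\le y-c/Q\le1/(QH)$, so $|uy-uc/Q|\le\delta$ for all $u\in U$. It follows that $\cM_{U,\delta}(x)\ge\kappa$ whenever $\|x-uc/Q\|\le\delta$ for some $u\in U$ and $c\in\cA$. The set of such $x$ has measure at least $\delta|\cP|$.
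\end{proof}

Call a pair $(v,v')$ of positive integers \emph{$s$-reduced} if
\[
 v,v'\le b^s,\qquad\gcd(v,v')=1,\qquad v\equiv v'\bmod b.
\]
Both entries of such a pair are coprime to $b$. Let $R_s$ be the number of solutions of
\begin{equation}\label{eq:cong}
 vc\equiv v'c'\pmod Q
\end{equation}
with $c,c'\in\cA$ and $(v,v')$ an $s$-reduced pair. Note that $v$, $v'$ and $c$ determine $c'$.

\begin{lemma}\label{lem:energy}
We have
\[
 |\cP|\gg HQ^{2\gamma}\Big(\sum_{s=0}^Tb^{-s}R_s\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the number of solutions of $uc\equiv u'c'\bmod Q$ with $u,u'\in U$ and $c,c'\in\cA$. The Cauchy--Schwarz inequality gives $|\cP|\ge|U|^2|\cA|^2/\mathcal E$.

For each solution write $(u,u')=g(v,v')$ with $g=\gcd(u,u')$, and let $s\ge0$ be least with $v,v'\le b^s$. Since $g$ is coprime to $b$, the pair $(v,v')$ is $s$-reduced and satisfies \eqref{eq:cong}. Moreover $s\le T$ and $g\le bH/b^s$. Hence
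\[
 \mathcal E\le bH\sum_{s=0}^Tb^{-s}R_s,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:spacing}
Let $0\le S\le2s$, and let $c,c'$ be coprime to $b$. At most $4b^{2s-S}$ of the $s$-reduced pairs satisfy $vc\equiv v'c'\bmod b^S$.
\end{lemma}

\begin{proof}
If $(v,v')$ and $(w,w')$ are two different such pairs, then $vw'-v'w$ is a nonzero multiple of $b^S$. Thus $|v/v'-w/w'|\ge b^{S-2s}$. So at most $1+b^{2s-S}$ of the pairs have $v\le v'$. By symmetry the same bound holds for those with $v>v'$.
\end{proof}

\begin{lemma}[Thin digit sets]\label{lem:thin}
If $\gamma\le1/2$, $L\ge2$ and $T=\lfloor(1-\gamma)L\rfloor$, then $|\cP|\gg Q/L$.
\end{lemma}

\begin{proof}
Let $0\le s\le T$ and $S=\min(2s,L)$. To count solutions of \eqref{eq:cong}, choose $c$, then $c'$ modulo $b^S$, and then $(v,v')$ by Lemma~\ref{lem:spacing}. This gives $R_s\ll Q^\gamma b^{\gamma S}b^{2s-S}$, that is,
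\[
 b^{-s}R_s\ll Q^\gamma\,b^{\,s-(1-\gamma)S}.
\]
If $S=2s$, the last exponent equals $(2\gamma-1)s\le0$. If $S=L$, it is at most $T-(1-\gamma)L\le0$. Lemma~\ref{lem:energy} now yields $|\cP|\gg HQ^\gamma/L\gg Q/L$.
\end{proof}

The middle-third set has $\gamma>1/2$, and here we use the higher digits of $c'$ as well.

\begin{lemma}[Ternary digits]\label{lem:ternary}
If $b=3$, $D=\{0,1\}$ and $L=4T$, then $|\cP|\gg48^T$.
\end{lemma}

\begin{proof}
Let $0\le s\le T$ and $S=2s$. The pair $(v,v')=(1,1)$ contributes $|\cA|\le16^T$ to $R_s$. For any other $s$-reduced pair, let $3^j$ be the exact power of $3$ dividing $v-v'$. Then $1\le j<s$, and \eqref{eq:cong} takes the form
\begin{equation}\label{eq:diff}
 c'-c\equiv3^jwc\pmod Q,
\end{equation}
where $w$ depends only on $(v,v')$ and $3\nmid w$. In particular $c\equiv c'\bmod3^j$. So, for a given $j$, there are at most $4^S2^{-j}$ choices for the residues of $c$ and $c'$ modulo $3^S$. By Lemma~\ref{lem:spacing}, each of them leaves at most four choices for $(v,v')$.

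Fix these data. It remains to count the digits $c_S,\dots,c_{L-1}$. The differences $c_i'-c_i$ lie in $\{-1,0,1\}$, so they are the balanced ternary digits of the right side of \eqref{eq:diff}. By Lemma~\ref{lem:shift},
\[
 c_i+wc_{i-j}+o_i\equiv c_i'\not\equiv2\pmod3\qquad(j\le i<L),
\]
where $o_i$ depends only on $c_0,\dots,c_{i-j-1}$. As $(c_{i-j},c_i)$ runs through $\{0,1\}^2$, the sum $c_i+wc_{i-j}$ meets every residue modulo $3$. So at least one of the four pairs is forbidden. By Lemma~\ref{lem:pair} with $\theta=3/4$, the number of admissible $c$ is at most
\[
 2^{L-S}\Big(\frac34\Big)^{(L-S-j)/2}=3^{2T-s}\Big(\frac2{\sqrt3}\Big)^j.
\]

Summing over $j$, we obtain
\[
 R_s\le16^T+4\cdot16^s\,3^{2T-s}\sum_{j\ge1}3^{-j/2}\ll16^T+9^T\Big(\frac{16}3\Big)^s.
\]
Therefore
\[
 \sum_{s=0}^T3^{-s}R_s\ll16^T+9^T\sum_{s=0}^T\Big(\frac{16}9\Big)^s\ll16^T.
\]
Since $H=3^T$ and $Q^\gamma=16^T$, Lemma~\ref{lem:energy} gives $|\cP|\gg48^T$.
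\end{proof}

\subsection{Proof of the middle-third theorem}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The Cantor--Lebesgue measure is the dilate by $2$ of the measure with $b=3$ and $D=\{0,1\}$. After rescaling $f$, it suffices to treat the latter measure. With $L=4T$ we have $(QH)^\gamma=32^T$. Lemmas~\ref{lem:WP} and~\ref{lem:ternary} then give
\[
 W_p\gg\Big(\frac{48}{32^p}\Big)^T\qquad\text{for every }T\ge1.
\]
Thus $W_p=\infty$ for $p<\log48/\log32$. Lemma~\ref{lem:criterion} with $\lambda=2$ completes the proof.
\end{proof}

\subsection{Proof of the theorem for thin sets}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Take $T=\lfloor(1-\gamma)L\rfloor$, so that $QH\le Q^{2-\gamma}$. By Lemmas~\ref{lem:WP} and~\ref{lem:thin},
\[
 W_p\gg L^{-1}Q^{1-p\gamma(2-\gamma)}.
\]
If $p\gamma(2-\gamma)<1$, the right side tends to infinity with $L$, and Lemma~\ref{lem:criterion} applies.
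\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L2}]
The hypothesis on $\gamma$ gives $\gamma(2-\gamma)<1/2$. If $\log\lambda/\log b$ is irrational, differentiation therefore fails in $L^2$ by Theorem~\ref{thm:general}(b).

If $\lambda=b^{r/q}$ with positive integers $r,q$, then the sequence $\lambda^{-n}$ is contained in the union of the $q$ sequences $(b^{-i/q}b^{-k})_{k\ge0}$, $0\le i<q$. Applying \eqref{eq:BIK} to a dilate of $f$ gives almost everywhere convergence along each of them.
\end{proof}

\section{Separation estimates}

We return to an arbitrary digit set $D$. Fix $\ell$, $B$ and $E$ for which \eqref{eq:blocks} holds. Under $\mu$, the base $B$ digits of $y$ are independent and uniform in $E$. Fix an integer $K\ge3$ so large that
\begin{equation}\label{eq:K}
 5\cdot2^TB^{T+1}\,2^{-(K-1)T/2}\le\tfrac12\qquad\text{for all }T\ge1.
\end{equation}
For $T\ge1$, put $N=KT$ and $\delta=B^{T+1-N}$. In this section we take
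\[
 U=\Big\{1+\sum_{j=1}^T\varepsilon_jB^j:\varepsilon_j\in\{0,1\}\Big\}.
\]
Then $|U|=2^T$, and every $u\in U$ is less than $B^{T+1}$. Let $X_u\subset\TT$ be the image of $uC$.

\begin{lemma}[Separation of dilates]\label{lem:sep}
For every $u\in U$,
\[
 \mu\big\{y:\dist(uy,X_{u'})\le\delta\text{ for some }u'\in U\setminus\{u\}\big\}\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Fix $u'\ne u$, and suppose that $\|uy-u'y'\|\le\delta$ with $y,y'\in C$. Let $c/B^N$ and $c'/B^N$ be the truncations of $y$ and $y'$ after $N$ digits in base $B$. Then $u(y-c/B^N)$ and $u'(y'-c'/B^N)$ both lie in $[0,\delta]$. Consequently
\begin{equation}\label{eq:near}
 u'c'\equiv uc+r\pmod{B^N}
\end{equation}
for some integer $r$ with $|r|\le2B^{T+1}$. There are at most $5B^{T+1}$ such $r$; fix one of them.

We have $u'\equiv1\bmod B$. Also, $u-u'$ is $B^j$ times an integer congruent to $\pm1$ modulo $B$, for some $1\le j\le T$. So \eqref{eq:near} can be rewritten as
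\[
 c'\equiv c+(B^jwc+r')\pmod{B^N},\qquad w\equiv\pm1\pmod B,
\]
with $w$ and $r'$ depending only on $u,u',r$. Apply Lemma~\ref{lem:shift} to the bracket, with digits $0,\dots,B-1$. The carries in the remaining addition are $0$ or $1$, and all digits of $c'$ lie in $E$. Hence, modulo $B$,
\[
 c_i\pm c_{i-j}+o_i\in E\cup(E-1)\qquad(j\le i<N),
\]
where $o_i$ depends only on $c_0,\dots,c_{i-j-1}$. By \eqref{eq:blocks}, at most half of the pairs $(c_{i-j},c_i)\in E^2$ satisfy this condition.

Lemma~\ref{lem:pair}, with $S=0$ and $\theta=1/2$, shows that \eqref{eq:near} is solvable in $c'$ with $\mu$-probability at most $2^{-(N-T)/2}$. Sum over $r$ and $u'$, and use \eqref{eq:K}.
\end{proof}

\subsection{Proof of the general theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Partition $\TT$ into $1/\delta$ half-open arcs $J$ of length $\delta$. Let $\nu_u$ be the law of $uy$ modulo $1$. Say that an arc belongs to $u$ if it meets $X_u$ and no other $X_{u'}$. By Lemma~\ref{lem:sep}, the arcs that belong to $u$ carry at least half of $\nu_u$, and no arc belongs to two different elements of $U$. Since $\cM_{U,\delta}\ge\max_u\nu_u(J)$ on $J$, we get
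\[
 \int_\TT\cM_{U,\delta}(x)\,dx\ge\delta\sum_J\max_{u\in U}\nu_u(J)\ge2^{T-1}\delta.
\]

Suppose that $p>1$ and $W_p<\infty$. The definition of $W_p$ gives
\[
 \int_\TT\cM_{U,\delta}(x)\,dx\le\int_0^\infty\min\big(1,W_p\,\delta\,\kappa^{-p}\big)\,d\kappa
 =\frac p{p-1}\,(W_p\,\delta)^{1/p}.
\]
As $\delta\ge B^{-KT}$, the two estimates together imply
\[
 \frac{2p}{p-1}\,W_p^{1/p}\ge\big(2B^{-K(1-1/p)}\big)^T\qquad\text{for every }T\ge1.
\]
Define $p_0>1$ by $B^{K(1-1/p_0)}=2$. For $1<p<p_0$ the right side is unbounded, which is a contradiction. Thus $W_p=\infty$ in this range. Only $\kappa\le1$ contributes to $W_p$, so $W_1=\infty$ as well. The theorem follows from Lemma~\ref{lem:criterion}.
\end{proof}

\end{document}
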